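\documentclass[12pt]{article}
\usepackage[margin=72pt]{geometry}
\usepackage{amsmath,amssymb}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\CC{\mathfrak{C}}
\def\vv{\mathfrak{v}}
\def\zz{\mathfrak{z}}
\def\so{\mathfrak{so}}
\def\id{\mathrm{id}}
\def\tr{\mathrm{tr}\,}
\def\Ric{\mathrm{Ric}}
\def\eps{\varepsilon}
\def\proof{\noindent\textbf{Proof:}\quad}
\def\qed{\hfill\ensuremath{\Box}\par\medskip}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newenvironment{Quoted}[1]{\par\medskip\noindent\textbf{#1}\par\noindent\itshape}{\par\medskip}
\begin{document}
\title{Two Counterexamples on Closed D'Atri Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A D'Atri space is a manifold whose local geodesic symmetries preserve volume, and a $\CC$--space is one whose Jacobi operators have constant eigenvalues along geodesics. We construct a closed Riemannian nilmanifold of dimension $15$ which is a D'Atri space and not a $\CC$--space, so the two classes differ already among closed manifolds. We also show that Lorentzian D'Atri spaces need not be locally homogeneous, even if they are closed, real analytic and Ricci flat.

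\medskip\noindent\textbf{MSC2020:\quad 53C25;\ 53C30;\ 53C50}
\end{abstract}

\section{Introduction}

On a locally symmetric space the geodesic symmetries are isometries and the Jacobi operators are parallel along geodesics. Weakening the first property to preservation of volume gives the spaces studied by D'Atri and Nickerson \cite{dn}. Weakening the second to constancy of the eigenvalues gives the $\CC$--spaces of Berndt and Vanhecke \cite{bv}. Two questions have accompanied these notions from the start, see \cite{bv,btv,kpv}: do the two classes coincide, and are their members locally homogeneous?

Geodesic orbit spaces and Kaplan's groups of Heisenberg type \cite{kap} belong to both classes \cite{btv}. The non--symmetric harmonic spaces of Damek and Ricci \cite{dr} are D'Atri spaces and not $\CC$--spaces \cite{btv}, but they have no quotients of finite volume. As with the Lichnerowicz conjecture, these examples therefore say nothing about closed manifolds, for which the first question has to our knowledge remained open. We answer it in the negative:

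\begin{Quoted}{Theorem \ref{main} (Closed D'Atri Spaces which are not $\CC$--Spaces)}
In every dimension $n\geq15$ there is a closed Riemannian two step nilmanifold which is a D'Atri space and not a $\CC$--space.
\end{Quoted}

The example combines a group of Heisenberg type with a weakly symmetric nilpotent group over a common center. The volume density depends on the Heisenberg component of a vector only through its length, so the weak symmetry of the other component makes the density even. The Jacobi operator depends in addition on a $2$--form on the center, which stays at rest along a geodesic while the second component rotates. This relative motion appears in the trace of the fourth power of the Jacobi operator, and in none of the lower ones.

The second question makes sense in every signature, and the Lorentzian case is the one closest to the Riemannian. Harmonic spaces, which are plentiful in signature $(2,2)$ \cite{rww}, are of no use here, because harmonic Lorentzian manifolds have constant curvature by a theorem of Lichnerowicz and Walker \cite{lw}. Nevertheless the answer is again negative:

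\begin{Quoted}{Theorem \ref{lor} (Inhomogeneous Lorentzian D'Atri Spaces)}
Every torus of dimension $n\geq10$ carries a real analytic Lorentzian D'Atri metric for which no non--empty open subset is locally homogeneous. In every dimension $n\geq12$ there is a closed Ricci flat Lorentzian manifold with the same properties.
\end{Quoted}

These metrics are plane waves built from a circle of symmetric matrices which are isospectral without being an orbit of a one parameter group of rotations. Families of matrices that are conjugate one by one but not simultaneously are familiar from the isospectral metrics of Gordon and Wilson \cite{gw}, and from work on circular numerical ranges such as \cite{lt}.

We do not decide whether a \emph{positive definite} D'Atri space must be locally homogeneous, nor whether every Riemannian $\CC$--space is a D'Atri space.

Section \ref{def} fixes the terminology. Section \ref{nil} calculates the volume density of a two step nilpotent group and derives a general construction of D'Atri spaces from it. Section \ref{jac} studies the Jacobi operators of one of these spaces and proves the first theorem. Section \ref{wave} is independent of Sections \ref{nil} and \ref{jac} and treats the Lorentzian examples.

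\section{Volume Densities and Jacobi Operators}
\label{def}

Let $(M,g)$ be a pseudo--Riemannian manifold with curvature $R(U,V)=[\nabla_U,\nabla_V]-\nabla_{[U,V]}$. The Jacobi operator of a vector $V$ and its derivative are
\[
 R_V:=R(\,\cdot\,,V)V,\qquad R'_V:=(\nabla_VR)(\,\cdot\,,V)V .
\]
The volume density at $p\in M$ is the function $\theta_p$ near $0\in T_pM$ defined by $\exp_p^*\mathrm{vol}_g=\theta_p\,\mathrm{vol}_{g_p}$. It has the standard expansion
\begin{equation}\label{expand}
 \theta_p(V)=1-\tfrac16\,\Ric(V,V)+\text{terms of order}\geq3,\qquad \Ric(V,V)=\tr R_V .
\end{equation}
In normal coordinates the geodesic symmetry at $p$ is $V\mapsto-V$, so it preserves volume exactly if $\theta_p$ is even.

\begin{Definition}[D'Atri Spaces and $\CC$--Spaces]\hfill\break
The manifold $(M,g)$ is a D'Atri space if $\theta_p(-V)=\theta_p(V)$ for every $p$ and all small $V\in T_pM$. It is a $\CC$--space if the characteristic polynomial of $R_{\dot\gamma(t)}$ is independent of $t$ for every geodesic $\gamma$, equivalently if $\tr R^k_{\dot\gamma(t)}$ is independent of $t$ for all $k\geq1$.
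\end{Definition}

Both properties are local. Taking the product with a flat torus leaves the density unchanged and only adds zero eigenvalues to the Jacobi operators, so it affects neither property.

\section{Two Step Nilpotent D'Atri Spaces}
\label{nil}

Fix a euclidean vector space $\zz$. By a \emph{module} over $\zz$ we mean a euclidean vector space $\vv$ with a linear map $\zz\to\so(\vv)$, $Z\mapsto J_Z$. Adjoints are denoted by a star, so that $ab^*$ is the map $w\mapsto\langle b,w\rangle a$. A module defines a bracket $\vv\times\vv\to\zz$ by $\langle[x,y],Z\rangle=\langle J_Zx,y\rangle$. It thus defines a group $N(\vv)=\vv\times\zz$ with a left invariant metric:
\[
 (x,z)(y,w)=\bigl(x+y,\;z+w+\tfrac12[x,y]\bigr),\qquad
 g=|dx|^2+\bigl|dz-\tfrac12[x,dx]\bigr|^2 .
\]
We refer to \cite{eb} for the basic geometry of these groups. The Riemannian volume is Lebesgue measure, and the geodesic starting at the identity with velocity $(X,Z)$ solves
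\begin{equation}\label{geo}
 \dot x=e^{tJ_Z}X,\qquad \dot z-\tfrac12[x,\dot x]=Z .
\end{equation}
In the left invariant trivialization its velocity is therefore $(e^{tJ_Z}X,Z)$.

For small $Z$ the operator $E_Z:=\int_0^1e^{tJ_Z}dt$ is invertible. For such $Z$ and $x\in\vv$ put
\[
 c(t):=\int_0^te^{\tau J_Z}E_Z^{-1}x\,d\tau,\qquad
 \Psi(x,Z):=\tfrac12\int_0^1[\,c(t),\dot c(t)\,]\,dt .
\]
Let $H(X,Z)\in\mathrm{End}\,\zz$ be the partial derivative of $\Psi$ with respect to its second argument at the point $(E_ZX,Z)$.

\begin{Lemma}[Volume Density of a Two Step Nilpotent Group]\label{dens}\hfill\break
For small $Z$ the volume density of $N(\vv)$ at the identity is
\[
 \theta(X,Z)=\det E_Z\cdot\det\bigl(\id+H(X,Z)\bigr).
\]
For an orthogonal sum $\vv=\vv_1\oplus\vv_2$ of modules we have $H(X_1+X_2,Z)=H_1(X_1,Z)+H_2(X_2,Z)$.
\end{Lemma}

\proof
By (\ref{geo}) the exponential map is the composition of $(X,Z)\mapsto(E_ZX,Z)$ with $(x,Z)\mapsto(x,Z+\Psi(x,Z))$. Both maps have block triangular differentials, and their determinants are the two factors in the formula. In a sum of modules $[\vv_1,\vv_2]=0$ and $E_Z$ preserves both summands, hence $\Psi$ and $H$ are additive.
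\qed

A \emph{symmetry} of a module is a pair $(\alpha,\rho)\in\mathbf O(\vv)\times\mathbf O(\zz)$ with $J_{\rho Z}=\alpha J_Z\alpha^{-1}$ for all $Z$. It satisfies $[\alpha x,\alpha y]=\rho[x,y]$ and $E_{\rho Z}=\alpha E_Z\alpha^{-1}$. Consequently $\Psi(\alpha x,\rho Z)=\rho\Psi(x,Z)$ and
\begin{equation}\label{nat}
 H(\alpha X,\rho Z)=\rho\,H(X,Z)\,\rho^{-1}.
\end{equation}

\begin{Definition}[Clifford Modules and Reversible Modules]\hfill\break
A module $\vv$ over $\zz$ is a Clifford module if $J_Z^2=-|Z|^2\id$ for all $Z$. It is reversible if for every $(X,Z)\in\vv\times\zz$ there is a symmetry with $\alpha X=-X$ and $\rho Z=-Z$.
\end{Definition}

Clifford modules give the groups of Heisenberg type, which are D'Atri spaces by \cite{kap}. Reversible modules give weakly symmetric spaces, which are D'Atri spaces as well \cite{bv2}. The following theorem shows that the two arguments can be combined.

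\begin{Theorem}[Sums of Clifford and Reversible Modules]\label{sum}\hfill\break
Let $\vv_1$ be a Clifford module and $\vv_2$ a reversible module over the same euclidean vector space $\zz$. Then $N(\vv_1\oplus\vv_2)$ is a D'Atri space.
\end{Theorem}

\proof
In a Clifford module $\langle J_Vx,J_Wx\rangle=\langle V,W\rangle|x|^2$, that is $[x,J_Zx]=|x|^2Z$. The curve $c$ has the form $c(t)=p\,x+q\,J_Zx$, where $p,q$ are analytic functions of $t$ and $|Z|^2$ alone. Thus
\[
 [c,\dot c]=(p\dot q-q\dot p)\,|x|^2Z,\qquad \Psi_1(x,Z)=f(|Z|^2)\,|x|^2\,Z
\]
for some analytic function $f$. Moreover $E_Z^*E_Z=E_{-Z}E_Z$ is an even power series in $J_Z$, hence it acts on $\vv_1$ by a scalar depending only on $|Z|^2$. It follows that
\[
 H_1(X_1,Z)=|X_1|^2\bigl(\,a(|Z|^2)\,\id+b(|Z|^2)\,ZZ^*\,\bigr)
\]
for suitable functions $a,b$. In particular $H_1(-X_1,-Z)=\rho H_1(X_1,Z)\rho^{-1}$ for \emph{every} $\rho\in\mathbf O(\zz)$ with $\rho Z=-Z$.

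Given $X=X_1+X_2$ and $Z$, choose a symmetry $(\alpha,\rho)$ of $\vv_2$ reversing $(X_2,Z)$. By (\ref{nat}) the same conjugation formula holds for $H_2$, so $H(-X,-Z)$ is conjugate to $H(X,Z)$. Since $E_{-Z}=E_Z^*$, Lemma \ref{dens} gives $\theta(-X,-Z)=\theta(X,Z)$. Left translations carry this identity to all other points.
\qed

\section{The Spectrum of the Jacobi Operator}
\label{jac}

The Levi--Civita connection of $N(\vv)$ is given on left invariant fields $X,Y\in\vv$ and $Z,W\in\zz$ by the formulas \cite{eb}
\[
 \nabla_XY=\tfrac12[X,Y],\qquad \nabla_XZ=\nabla_ZX=-\tfrac12J_ZX,\qquad \nabla_ZW=0 .
\]
Fix a vector $X+Z$ and abbreviate $J:=J_Z$. Inserting these formulas into the definition of the curvature yields
\begin{align*}
 4R_{X+Z}\,Y&=-J^2Y-3J_{[X,Y]}X+2[JX,Y]+[X,JY],\\
 4R_{X+Z}\,W&=2J_WJX-JJ_WX+[X,J_WX].
\end{align*}
Define two linear maps $A,B:\zz\to\vv$ by
\[
 AW:=J_WX,\qquad BW:=2J_WJX-JJ_WX .
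\]
Then $A^*Y=[X,Y]$, and the Jacobi operator takes the block form
\begin{equation}\label{block}
 L:=4R_{X+Z}=\begin{pmatrix}-J^2-3AA^*&B\\B^*&A^*A\end{pmatrix}.
\end{equation}
We will express the relevant traces through four endomorphisms of $\zz$:
\[
 G:=A^*A,\qquad C:=-A^*J^2A,\qquad D:=B^*B,\qquad K:=A^*B .
\]
Each of them is quadratic in $X$ and additive in orthogonal sums of modules. Each is conjugated by $\rho$ when a symmetry $(\alpha,\rho)$ is applied to $(X,Z)$.

\begin{Lemma}[The Fourth Power of the Jacobi Operator]\label{four}\hfill\break
The homogeneous part of degree $6$ in $X$ of the polynomial $\tr L^4$ is
\[
 T=-108\,\tr(CG^2)+4\,\tr(DG^2)+36\,\tr(K^*GK)-12\,\tr(K^*KG).
\]
\end{Lemma}

\proof
Decompose $L=L_0+L_1+L_2$ according to the degree in $X$. Here $L_0=(-J^2)\oplus0$ and $L_2=(-3AA^*)\oplus G$, while $L_1$ is the off--diagonal part of (\ref{block}). Cyclicity of the trace gives
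\[
 T=4\,\tr(L_0L_2^3)+4\,\tr(L_1^2L_2^2)+2\,\tr(L_1L_2L_1L_2).
\]
Multiplying the blocks we find that these three traces equal $-27\,\tr(CG^2)$, then $9\,\tr(K^*GK)+\tr(DG^2)$, and finally $-6\,\tr(K^*KG)$.
\qed

We now come to the example. Let $\zz=\R^4$ with standard basis $e_1,\dots,e_4$, and let $\pi:Z\mapsto Z'$ be the orthogonal projection to $\R^3=\mathrm{span}\{e_1,e_2,e_3\}$. Identifying $\zz$ with the quaternions we consider the two modules
\[
 \vv_1=\mathbb H^2,\quad J_Z(p,q)=(-\bar Zq,\,Zp);
 \qquad\qquad
 \vv_2=\R^3,\quad J_ZX=Z'\times X .
\]
The first is a Clifford module. The second is reversible: if $\alpha\in\mathbf{SO}(3)$ is the half turn about an axis orthogonal to both $X$ and $Z'$, then $(\alpha,\,\alpha\oplus(-1))$ is a symmetry reversing $(X,Z)$. By Theorem \ref{sum} the group $N:=N(\vv_1\oplus\vv_2)$, of dimension $8+3+4=15$, is a D'Atri space.

\begin{Lemma}[Contribution of the Clifford Module]\label{one}\hfill\break
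For $X_1\in\vv_1$ we have
\begin{gather*}
 G_1=|X_1|^2\id,\qquad C_1=|X_1|^2|Z|^2\id,\qquad D_1=|X_1|^2\bigl(9|Z|^2\id-8ZZ^*\bigr),\\
 \langle V,K_1W\rangle=3\,\langle J_VX_1,\,J_WJX_1\rangle .
\end{gather*}
The endomorphism $K_1$ is skew symmetric, and all four endomorphisms remain unchanged when $X_1$ is replaced by $e^{tJ}X_1$.
\end{Lemma}

\proof
The relation $JJ_W+J_WJ=-2\langle Z,W\rangle\id$ gives
\[
 B_1W=3J_WJX_1+2\langle Z,W\rangle X_1 .
\]
The four formulas follow from this and from $\langle J_Vx,J_Wx\rangle=\langle V,W\rangle|x|^2$. We have $\langle V,K_1V\rangle=3|V|^2\langle X_1,JX_1\rangle=0$, so $K_1$ is skew symmetric, and clearly $K_1Z=0$. For $V,W\perp Z$ the operator $J_VJ_WJ$ commutes with $J$, which proves the invariance of $K_1$. The other three endomorphisms depend on $X_1$ only through $|X_1|$.
\qed

For $U\in\R^3$ let $\omega_U\in\so(\zz)$ be defined by $\langle V,\omega_UW\rangle=\det(V',W',U)$.

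\begin{Lemma}[Contribution of the Reversible Module]\label{two}\hfill\break
For $X_2\in\vv_2$ we have
\[
 \tfrac12(K_2-K_2^*)=|X_2|^2\,\omega_{Z'},\qquad
 G_2K_2=|X_2|^2K_2,\qquad
 K_2G_2=\langle X_2,Z'\rangle\,|X_2|^2\,\omega_{X_2}.
\]
\end{Lemma}

\proof
Write $X=X_2$, $Y=Z'\times X$ and $\sigma=\langle X,Z'\rangle$. Then $A_2V=V'\times X$, and expanding the double cross products gives
\[
 B_2W=2\langle W',X\rangle Z'-\langle W',Z'\rangle X-\sigma W' .
\]
Taking scalar products we obtain
\[
 G_2=|X|^2\pi-XX^*,\qquad K_2=-2\,YX^*+\sigma\,\omega_X .
\]
The skew symmetric part of $K_2$ is thus $XY^*-YX^*+\sigma\omega_X=\omega_{X\times Y+\sigma X}$, and $X\times Y+\sigma X=|X|^2Z'$. The image of $K_2$ lies in $\R^3\cap X^\perp$, where $G_2$ acts by $|X|^2$. The last identity follows from $X^*G_2=0$ and $\omega_XX=0$.
\qed

\begin{Theorem}[Closed D'Atri Spaces which are not $\CC$--Spaces]\label{main}\hfill\break
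In every dimension $n\geq15$ there is a closed Riemannian two step nilmanifold which is a D'Atri space and not a $\CC$--space.
\end{Theorem}

\proof
The structure constants of $N$ in the standard bases are integers, so $\Gamma=\Z^{11}\times\frac12\Z^4$ is a discrete cocompact subgroup. The products of $\Gamma\backslash N$ with flat tori are closed D'Atri spaces of all dimensions $n\geq15$. It remains to show that $N$ is not a $\CC$--space.

Suppose that it is. By (\ref{geo}) the polynomial $\tr L^4$ is then invariant, for fixed $Z$, under the flow $(X_1,X_2)\mapsto(e^{tJ}X_1,e^{tJ}X_2)$. This flow commutes with rescaling $X_1$ and $X_2$ separately. Hence the part $T_{2,4}$ of $T$ which has degree $2$ in $X_1$ and degree $4$ in $X_2$ is invariant as well.

On $\vv_2=\R^3$ the map $e^{tJ}$ is a rotation about $Z'$. Extend it by the identity on $e_4$ to $\rho_t\in\mathbf O(\zz)$. Then $(e^{tJ},\rho_t)$ is a symmetry of $\vv_2$ fixing $Z$, so along the flow $G_2,C_2,D_2,K_2$ are conjugated by $\rho_t$. By Lemma \ref{one} the endomorphisms $G_1,C_1,D_1$ are constant and commute with $\rho_t$. If we expand the formula of Lemma \ref{four} using $G=G_1+G_2$ and so on, every summand not containing $K_1$ is therefore constant along the flow.

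The summands of $T_{2,4}$ containing $K_1$ add up to
\[
 72\,\tr(K_1^*G_2K_2)-24\,\tr(K_1^*K_2G_2).
\]
Since $K_1$ is skew symmetric, Lemma \ref{two} turns this expression into
\[
 72\,|X_2|^4\,\tr(K_1^*\omega_{Z'})-24\,\langle X_2,Z'\rangle\,|X_2|^2\,\tr(K_1^*\omega_{X_2}).
\]
The first term is constant along the flow, because $K_1$ is.

Choose $Z=e_3+e_4$ and $X_2=e_1+e_3$, so that $e^{tJ}X_2=\cos t\;e_1+\sin t\;e_2+e_3$. With $k_{ij}:=\langle e_i,K_1e_j\rangle$ we obtain
\[
 T_{2,4}=\text{constant}-96\,(\,k_{23}\cos t+k_{31}\sin t\,).
\]
By Lemma \ref{one},
\[
 k_{23}=3\,\langle J_{e_2}X_1,\,J_{e_3}(J_{e_3}+J_{e_4})X_1\rangle
 =-3\,\langle X_1,\,J_{e_2}J_{e_3}J_{e_4}X_1\rangle .
\]
The Clifford relations show that $J_{e_2}J_{e_3}J_{e_4}$ is a symmetric involution of $\vv_1$. Taking for $X_1$ a unit eigenvector we get $k_{23}=\pm3$. Thus $T_{2,4}$ is not constant, a contradiction.
\qed

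\begin{Remark}[The First Three Traces]\hfill\break
On $N$ the functions $\tr R^k_{\dot\gamma}$ with $k\leq3$ are constant along every geodesic $\gamma$.
\end{Remark}

Indeed, by (\ref{block}) these functions are linear combinations of a function of $Z$, of the traces of $A^*J^{2j}A$ and $B^*J^{2j}B$, of traces of products of $G,C,D$, and of $\tr(K^*K)$. By the argument above the only term that could vary is $\tr(K_1^*K_2)$. It equals $|X_2|^2\,\tr(K_1^*\omega_{Z'})$, which is constant.

\section{Lorentzian D'Atri Spaces}
\label{wave}

In this section we consider plane waves in Rosen coordinates. These are the Lorentzian metrics
\begin{equation}\label{rosen}
 g=2\,du\,dv+\langle h(u)\,dy,dy\rangle ,
\end{equation}
where $y\in\R^m$ and $h(u)$ is a positive definite symmetric matrix. We put
\[
 \Theta:=\tfrac12h^{-1}h',\qquad Q:=-\Theta'-\Theta^2,\qquad Q_1:=Q'+[\Theta,Q].
\]
The following formulas are classical, see \cite{gib} for the first one. We include their short proof.

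\begin{Lemma}[Density and Curvature of a Plane Wave]\label{pw}\hfill\break
Let $V$ be a tangent vector with $du(V)=s$ at a point with $u=a$. Then
\[
 \theta(V)=\sqrt{\det h(a)\,\det h(a+s)}\;\det\int_0^1h(a+ts)^{-1}dt ,
\]
and with $Q$ and $Q_1$ evaluated at $a$
\[
 \tr R_V^k=s^{2k}\,\tr Q^k,\qquad
 \tr\bigl(R_V[R_V,R'_V]^2\bigr)=s^{12}\,\tr\bigl(Q\,[Q,Q_1]^2\bigr).
\]
\end{Lemma}

\proof
The only non--zero covariant derivatives of the coordinate fields are
\[
 \nabla_{\partial_u}\partial_i=\nabla_{\partial_i}\partial_u=\Theta\,\partial_i,\qquad
 \nabla_{\partial_i}\partial_j=-\tfrac12h'_{ij}\,\partial_v .
\]
Along a geodesic $\dot u$ and $h\dot y$ are therefore constant, and $\ddot v=\frac12\langle h'\dot y,\dot y\rangle$. In the coordinates $(u,y,v)$ the exponential map at $(a,y_0,v_0)$ sends $V=(s,\eta,\nu)$ to
\[
 \Bigl(a+s,\;\;y_0+\int_0^1h(a+ts)^{-1}dt\;h(a)\,\eta,\;\;v_0+\nu+\varphi(s,\eta)\Bigr)
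\]
for some function $\varphi$. This map is triangular, and the volume element is $\sqrt{\det h}\,du\,dy\,dv$. The formula for $\theta$ follows.

For the curvature we find $R(\partial_i,\partial_u)\partial_u=Q\,\partial_i$ and $R(\partial_i,\partial_u)\partial_j\in\R\partial_v$, whereas $R(\partial_i,\partial_j)$ and $R(\partial_v,\cdot)$ vanish. The field $\partial_v$ and the form $du$ are parallel. Hence $R_V$ and $R'_V$ preserve the flag $\R\partial_v\subset\ker du\subset TM$ and induce zero on its first and last quotients. On the middle quotient $R_V$ induces $s^2Q$. The covariant derivative along the geodesic induces $s(\frac d{du}+\Theta)$ there, so $R'_V$ induces $s^3Q_1$. Traces of products of these operators can be calculated on this quotient.
\qed

In consequence, wherever $\tr Q^2\neq0$, the quotient
\begin{equation}\label{inv}
 \Phi:=\frac{\tr\bigl(R_V[R_V,R'_V]^2\bigr)}{(\tr R_V^2)^3}
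 =\frac{\tr\bigl(Q\,[Q,Q_1]^2\bigr)}{(\tr Q^2)^3}
\end{equation}
does not depend on the choice of the vector $V$ with $\tr R_V^2\neq0$. It is thus a function preserved by all local isometries, and it is constant on every locally homogeneous open subset.

\begin{Lemma}[An Isospectral Circle of Matrices]\label{circle}\hfill\break
There are real symmetric $8\times8$ matrices $S_1,S_2$ such that the characteristic polynomial of $S(u)=\cos u\;S_1+\sin u\;S_2$ is independent of $u$, while
\[
 \tr S^2=44,\qquad \tr\bigl(S\,[S,S']^2\bigr)=192\cos u .
\]
\end{Lemma}

\proof
Consider the hermitian matrices $S(u)=e^{iu}P+e^{-iu}P^*$ as real symmetric endomorphisms of $\C^4=\R^8$, where
\[
 P=\begin{pmatrix}0&1&2&0\\0&0&1&-1\\0&0&0&2\\0&0&0&0\end{pmatrix},\qquad
 \Delta:=[P,P^*]=\begin{pmatrix}5&2&0&0\\2&1&-4&0\\0&-4&-1&1\\0&0&1&-5\end{pmatrix}.
\]
As $P$ is nilpotent, the complex traces of $S,S^2,S^3,S^4$ can depend on $u$ only through multiples of $\mathrm{tr}_\C(P^2P^*)$ and $\mathrm{tr}_\C(P^3P^*)$. The first of these equals $1\cdot2+3\cdot0+2\cdot(-1)=0$, and the second vanishes because $P_{14}=0$. So the spectrum of $S(u)$ is constant.

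Moreover $\mathrm{tr}_\C(PP^*)=11$ and $[S,S']=-2i\Delta$. The entries of the symmetric matrix $\Delta^2$ in the positions $12$, $13$, $23$, $24$, $34$ are $12$, $-8$, $0$, $-4$, $-6$, hence $\mathrm{tr}_\C(P\Delta^2)=-12$. The complex traces of $S^2$ and $S[S,S']^2$ are therefore $22$ and $96\cos u$, and the real traces are twice these.
\qed

\begin{Theorem}[Inhomogeneous Lorentzian D'Atri Spaces]\label{lor}\hfill\break
Every torus of dimension $n\geq10$ carries a real analytic Lorentzian D'Atri metric for which no non--empty open subset is locally homogeneous. In every dimension $n\geq12$ there is a closed Ricci flat Lorentzian manifold with the same properties.
\end{Theorem}

\proof
For small $\eps>0$ put $h(u):=(\id+\eps S(u))^{-1}$ with $S$ from Lemma \ref{circle}. This matrix is periodic in $u$, so the metric (\ref{rosen}) descends to the torus $T^{10}$. The determinant of $h$ is constant, and
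\[
 \int_0^1h(a+ts)^{-1}dt=\id+\eps\,\frac{\sin(s/2)}{s/2}\;S(a+s/2).
\]
Since the spectrum of $S$ is constant, Lemma \ref{pw} shows that $\theta(V)$ is an even function of $s$ alone. Thus $g$ is a D'Atri metric.

Because $S''=-S$, we have as $\eps\to0$, uniformly in $u$,
\[
 \Theta=-\tfrac\eps2S'+O(\eps^2),\qquad Q=-\tfrac\eps2S+O(\eps^2),\qquad Q_1=-\tfrac\eps2S'+O(\eps^2).
\]
With Lemma \ref{circle} this gives
\begin{equation}\label{asy}
 \tr Q^2=11\,\eps^2+O(\eps^3),\qquad
 \tr\bigl(Q\,[Q,Q_1]^2\bigr)=-6\,\eps^5\cos u+O(\eps^6).
\end{equation}
For small $\eps$ the invariant (\ref{inv}) is therefore defined everywhere and has opposite signs at $u=0$ and $u=\pi$. Being an analytic function of $u$ it is constant on no open set. Flat torus factors change neither $\theta$ nor $\Phi$, which proves the first statement.

For the second statement observe that $\tr Q$ is constant by (\ref{expand}), because $\theta$ is independent of $a$. We have $\tr\Theta=0$, and $\Theta$ is non--zero and self--adjoint with respect to $h$. So $\tr Q=-\tr\Theta^2$ is negative, and we may define a constant $\beta>0$ of size $O(\eps)$ by $2\beta^2=-\tr Q$. With an additional coordinate $\xi\in\C$ consider the metric
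\[
 \hat g:=2\,du\,\bigl(dv+\beta\,\mathrm{Im}(\bar\xi\,d\xi)\bigr)+|d\xi|^2+\langle h(u)\,dy,dy\rangle .
\]
The forms $d\xi$ and $dv+\beta\,\mathrm{Im}(\bar\xi\,d\xi)$ are left invariant for a Heisenberg group structure on $\C\times\R$. Hence $\hat g$ descends to the product of $T^9$ with a closed $3$--dimensional nilmanifold.

Near a given value $u=u_0$ put $k(u):=\cos\beta(u-u_0)$ and introduce new coordinates $\zeta,\tilde v$ by
\[
 \xi=e^{-i\beta u}k(u)\,\zeta,\qquad \tilde v=v+\tfrac12kk'\,|\zeta|^2 .
\]
Using $k''=-\beta^2k$ we find
\[
 \hat g=2\,du\,d\tilde v+k^2|d\zeta|^2+\langle h\,dy,dy\rangle ,
\]
which is again of the form (\ref{rosen}). By Lemma \ref{pw} the new block multiplies $\theta$ by the even function $(\sin\beta s/\beta s)^2$, so $\hat g$ is a D'Atri metric. It adds the block $\beta^2\id_{\R^2}$ to $Q$, which makes the trace vanish, so $\hat g$ is Ricci flat. Finally it leaves the numerator in (\ref{inv}) unchanged and adds $2\beta^4=O(\eps^4)$ to $\tr Q^2$. Thus (\ref{asy}) remains true and $\Phi$ is again constant on no open set. Products with flat tori provide all dimensions $n\geq12$.
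\qed

\end{document}
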